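\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\title[Weighted Kato inequality and regularity]{A weighted Kato inequality and the regularity threshold for minimizing $p$-harmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a weighted Kato inequality for $p$-harmonic maps and apply it to minimizers $B^n\to\Sp^d$ with $2\le p<n\le d$. These are regular whenever $d(n-p)^2<4(d-p)(n-1)$, which removes one of the two hypotheses in the regularity theorem of Gastel, Mazowiecka and Mi\'skiewicz. If $n\le6$ or $d\ge100n^2$, we show that all minimizers are regular exactly when the equator map is unstable, that is, when $n-p<2\sqrt{n-1}$. In particular, minimizers $B^n\to\Sp^n$ are regular for every $p\ge2$ if and only if $n\le6$. This criterion is false in general: for all large $n$ we construct singular minimizers $B^n\to\Sp^n$ at exponents for which the equator map is unstable.
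\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kato's inequality $|\nabla|\nabla u||\le|\nabla^2u|$ can be sharpened when $u$ solves an elliptic system, and for maps into spheres the gain translates into regularity. The mechanism is due to Schoen and Uhlenbeck \cite{SU}, who excluded singularities of minimizing harmonic maps by comparing a stability inequality with the Bochner formula. Okayasu \cite{Ok} went further with the optimal Kato constant. Li \cite{Li} recently settled the remaining cases by another method. Minimizing harmonic maps $B^n\to\Sp^d$, $d\ge2$, are thus all regular exactly when $n\le\min\{d,6\}$.

Less is known about minimizers of
\[
E_p(u)=\int_{B^n}|\nabla u|^p,\qquad u\in W^{1,p}(B^n,\Sp^d).
\]
They are regular, meaning locally $C^{1,\alpha}$, if $n\le p$ \cite{HL}, and the first improvements for spherical targets are in \cite{Na,XY}. Gastel, Mazowiecka and Mi\'skiewicz \cite{GMM} found the optimal constant $\kappa(p,m)$ in $\kappa|\nabla|\nabla u||^2\le|\nabla^2u|^2$ for $p$-harmonic maps on $m$-dimensional domains. For $2\le p<d$ they deduced regularity from the two conditions
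\begin{gather}
\kappa(p,n-1)\ge\frac{(d+p-2)(n-2)}{(d-p)(n-1)}-(p-2),\label{eq:old}\\
d(n-p)^2<4(d-p)(n-1).\label{eq:cond}
\end{gather}
The first one fails as $p$ approaches $d$; for $B^4\to\Sp^4$ it requires $p\le2.868\ldots$. The case $B^3\to\Sp^3$ was studied in \cite{Ga,MM,GMM}, and Mazowiecka, Mi\'skiewicz and Tokarczuk \cite{MMT} have now proved regularity there for all $p>\frac{7-\sqrt{17}}2$.

Let $2\le p<n\le d$, so that there is no topological obstruction to regularity. The standard singular example is then the equator map $(x/|x|,0)$. It is minimizing if $n-p\ge2\sqrt{n-1}$ and unstable otherwise \cite{JK,Ho}. Together with Li's theorem, this suggests the following criterion:
\begin{equation}\label{eq:star}\tag{$*$}
\text{all minimizers }B^n\to\Sp^d\text{ are regular}\iff n-p<2\sqrt{n-1}.
\end{equation}
We prove that
\begin{itemize}
\item condition \eqref{eq:cond} alone implies regularity (Theorem \ref{thm:general});
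\item \eqref{eq:star} is true for all $p\ge2$ if $d\ge100n^2$ (Theorem \ref{thm:larged});
\item \eqref{eq:star} is true for all $p\ge2$ and $d\ge n$ if $n\le6$ (Theorem \ref{thm:six});
\item \eqref{eq:star} is false for $d=n$, for every large $n$ and an interval of exponents of length comparable to $\sqrt n$ (Theorem \ref{thm:counter}).
\end{itemize}

Since $\kappa(p,m)$ is optimal, it is the form of the Kato inequality that has to change. In Section \ref{s:kato} we measure $\nabla|\nabla u|$ in the norm given by the linearized equation. Section \ref{s:appl} derives the first two results from this. Section \ref{s:six} treats $n=6$, extending Li's argument to the degenerate weight $|\nabla u|^{p-2}$. In Section \ref{s:counter} we show that cones over certain joins are minimizing. Two technical proofs are given in the appendices.

We do not determine the threshold in all cases. For $7\le n\le d<100n^2$ the range
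\[
2\sqrt{(n-1)(1-p/d)}\le n-p<2\sqrt{n-1}
\]
remains open, apart from our counterexamples. We do not treat $p<2$.

\section{Weighted Kato inequality}\label{s:kato}

Throughout, $p\ge2$, and for a map $u$ on an $m$-dimensional manifold we write
\[
\nu=p-2,\qquad f=|\nabla u|,\qquad w=f^{p-2},\qquad g=\nabla u^T\nabla u,\qquad\Omega=\{f>0\}.
\]
The trace-free part of $g$ is $\mathring g$, and $\nabla^2u$ is the covariant Hessian. In $\Omega$ we put $\A=I+\nu f^{-2}g$.

\begin{theorem}[Weighted Kato inequality]\label{thm:kato}
Let $u$ be a $p$-harmonic map between Riemannian manifolds, smooth in $\Omega$, with domain of dimension $m\ge2$. Then in $\Omega$
\begin{equation}\label{eq:kato}
|\nabla^2u|^2+(p-2)|\nabla f|^2\ge K\,\langle\A\nabla f,\nabla f\rangle,\qquad K=\min\Big\{2,\,1+\frac{p-1}{m-1}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
For $p<m$ the function $|x|^{(p-m)/(p-1)}$ gives equality. The reduction to a quadratic form below is that of \cite[Section 2]{GMM}. The idea of keeping the term $g(\nabla f,\nabla f)$ in the Bochner formula is taken from \cite{MMT}, where $m=2$.
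\end{remark}

\begin{proof}
Choose normal coordinates in which $u^b_i=f\alpha_i\delta_i^b$ at the given point, with $\alpha_i\ge0$ and $\sum\alpha_i^2=1$. Components beyond the dimension of the target are zero. Let $z_i=\partial_if=\sum_b\alpha_bu^b_{ib}$. The equation reads $\sum_ju^i_{jj}=-\nu\alpha_iz_i$, and
\[
|\nabla^2u|^2\ge\sum_iS_i,\qquad S_i:=\sum_j(u^i_{jj})^2+2\sum_{b\ne i}(u^b_{ib})^2 .
\]
Fix $i$ and put $\alpha=\alpha_i$, $a=\alpha^2$, $\beta=\sqrt{1-a}$, $x=u^i_{ii}$, $z=z_i$. By Cauchy--Schwarz, $z=\alpha x+\beta y$ for some $y$ with $y^2\le\sum_{b\ne i}(u^b_{ib})^2$. With $\zeta=\beta x-\alpha y$ we get
\begin{align*}
S_i&\ge x^2+2y^2+\frac{(x+\nu\alpha z)^2}{m-1}\\
&=\Big(2-a+\frac{(p-1)^2a}{m-1}\Big)z^2-\frac{2(m-p)\alpha\beta}{m-1}z\zeta+\frac{m+(m-2)a}{m-1}\zeta^2 .
\end{align*}
Minimizing in $\zeta$ and adding $\nu z^2$ produces a factorized expression:
\[
S_i+\nu z^2\ge(p+\nu a)\,\frac{m+\nu a}{m+(m-2)a}\,z^2 .
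\]
We have $p+\nu a\ge2(1+\nu a)$. The fraction is monotone in $a\in[0,1]$, hence at least $\min\{1,\frac{m+p-2}{2m-2}\}=K/2$. Thus $S_i+\nu z_i^2\ge K(1+\nu\alpha_i^2)z_i^2$, and we sum over $i$.
\end{proof}

From now on $\chi_\eps=\chi(f/\eps)$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\begin{corollary}[Bochner inequalities]\label{cor:boch}
Let $u\in C^1(\Sp^m,\Sp^d)$ be $p$-harmonic and smooth in $\Omega$. If $\beta>0$ and $\beta\ge\frac{m-p}{m-1}$, then
\begin{equation}\label{eq:sub}
-\dv(w\A\nabla f^\beta)\le\beta\,\tfrac{m-1}m\,w(f^2-m)f^\beta\quad\text{in }\Omega .
\end{equation}
Moreover, with $J=\int wf^2(f^2-m)$,
\begin{equation}\label{eq:J}
\int_\Omega w\big(|\nabla^2u|^2+\nu|\nabla f|^2+|\mathring g|^2\big)\le J,\qquad\int wf(f^2-m)\ge0 .
\end{equation}
\end{corollary}

\begin{proof}
Let $\Delta u=-\nu f^{-1}\nabla u\nabla f$ be the tension field. The Bochner formula is
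\[
\tfrac12\Delta f^2=|\nabla^2u|^2+\langle\nabla\Delta u,\nabla u\rangle+(m-1)f^2-f^4+|g|^2 .
\]
By the equation, $w\langle\nabla\Delta u,\nabla u\rangle=\dv(w\nabla u^T\Delta u)=-\nu\dv(wf^{-1}g\nabla f)$. Hence
\begin{equation}\label{eq:boch}
\dv(wf\A\nabla f)=w\big(|\nabla^2u|^2+\nu|\nabla f|^2+|\mathring g|^2-\tfrac{m-1}mf^2(f^2-m)\big).
\end{equation}
Now \eqref{eq:sub} follows from $\nabla f^\beta=\beta f^{\beta-2}f\nabla f$, Theorem \ref{thm:kato} and $K+\beta-2\ge0$. For \eqref{eq:J}, test \eqref{eq:boch} and the case $\beta=1$ of \eqref{eq:sub} with $\chi_\eps$. The terms containing $\chi'$ have the favourable sign, and we let $\eps\to0$.
\end{proof}

\section{Application to regularity of $p$-harmonic maps}\label{s:appl}

\begin{theorem}\label{thm:general}
Let $2\le p<n\le d$ and $d(n-p)^2<4(d-p)(n-1)$. Then every minimizing $p$-harmonic map $B^n\to\Sp^d$ is regular. For $N>n$, the singular set of a minimizer $B^N\to\Sp^d$ has Hausdorff dimension at most $N-n-1$.
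\end{theorem}

\begin{theorem}\label{thm:larged}
Let $2\le p<n$ and $d\ge100n^2$. Then all minimizing $p$-harmonic maps $B^n\to\Sp^d$ are regular if and only if $n-p<2\sqrt{n-1}$.
\end{theorem}

\begin{remark}\label{rem:diag}
The hypothesis of Theorem \ref{thm:general} becomes weaker as $d$ grows, and for $d=n$ it says $p>(n-2)^2/n$. It therefore holds for all $p\ge2$ if $n\le5$, and for $p>8/3$ if $n=6$.
\end{remark}

\begin{definition}
A \emph{link} is a nonconstant map $u\in C^1(\Sp^m,\Sp^d)$ such that $u(x/|x|)$ minimizes $E_p$ in $B^{m+1}$.
\end{definition}

We use the dimension reduction theorem of Hardt and Lin \cite[Theorem 4.5]{HL} in the following form: \emph{if there is no link $\Sp^{j-1}\to\Sp^d$ for any integer $p<j\le n$, then the conclusions of Theorem \ref{thm:general} hold.} Indeed, a nonconstant minimizing tangent map of the lowest possible dimension is $C^{1,\alpha}$ away from the origin. By elliptic regularity, a link is smooth in $\Omega$.

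Given a link on $\Sp^m\ni\omega$, put $t=m+1-p$ and $\Lambda=t^2/4$. For Lipschitz fields $V,W\colon\Sp^m\to\R^{d+1}$ orthogonal to $u$, let
\[
Q(V,W)=\int w\big(\langle\nabla V,\nabla W\rangle-f^2V\cdot W+\nu f^{-2}\langle\nabla u,\nabla V\rangle\langle\nabla u,\nabla W\rangle\big),
\]
the last term being zero outside $\Omega$. We write $Q(V)=Q(V,V)$ and $\mathcal I(V)=Q(V)+\Lambda\int w|V|^2$. For $a\in\R^{d+1}$ let $u_a=u\cdot a$ and $\hat a=a-u_au$. Sums over $a$ run through an orthonormal basis.

\begin{lemma}[Stability inequalities]\label{lem:stab}
Let $u$ be a link.
\begin{enumerate}
\item[(a)] $\mathcal I(V)\ge0$ for all $V$.
\item[(b)] Let $R$ be a Lipschitz field of symmetric endomorphisms of $u^*T\Sp^d$, compactly supported in $\Omega$. Then
\begin{multline*}
\sum_aQ(R\hat a)=\int w\Big(|\nabla R|^2+2|R\nabla u|^2-f^2|R|^2\\
+\nu f^{-2}\Big|\sum_i(\nabla_iR)\partial_iu\Big|^2+\nu f^{-2}\langle\nabla u,R\nabla u\rangle^2\Big).
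\end{multline*}
\item[(c)] Let $|a|=1$ and $V=\hat a-Lu$ with $L$ a skew-symmetric matrix. Let $Y=\nabla u\nabla\omega_i$, where $\omega_i$ is a coordinate function. Then $Q(V)=\int w\big((p+1)|\nabla u_a|^2-f^2\big)$, and for all $c\in\R$
\[
\mathcal I(V)\ge\frac{(t-2)^2}4\int w\,\big(2c\,a\cdot Y-c^2|Y|^2\big).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{a:stab}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The function $j\mapsto d(j-p)^2-4(d-p)(j-1)$ is convex and is negative at $j=p$ and $j=n$. So it suffices to exclude a link with $m=n-1$. Let $\theta=(d-p)/d$ and $\beta=\theta m/(m-1)$. Since $d\ge m$, this $\beta$ is admissible in \eqref{eq:sub}. Take $\phi=(f^\beta-\eps)_+$. Lemma \ref{lem:stab}(a),(b) with $R=\phi I$, followed by \eqref{eq:sub}, gives
\begin{align*}
\theta\int wf^2\phi^2-\Lambda\int w\phi^2&\le\int w\Big(|\nabla\phi|^2+\frac\nu{df^2}\,g(\nabla\phi,\nabla\phi)\Big)\\
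&\le\int w\langle\A\nabla\phi,\nabla\phi\rangle\le\theta\int w(f^2-m)f^\beta\phi .
\end{align*}
As $\eps\to0$ we obtain $\theta m\le\Lambda$, which is the negation of \eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:larged}]
If $n-p\ge2\sqrt{n-1}$, the equator map $u$ is minimizing \cite{Ho}. This holds for every $d\ge n$: for a competitor $u+V$, convexity and Hardy's inequality give
\[
E_p(u+V)-E_p(u)\ge\frac p2\int_{B^n}|\nabla u|^{p-2}\big(|\nabla V|^2-|\nabla u|^2|V|^2\big)\ge0 .
\]

Now let $n-p<2\sqrt{n-1}$. By convexity the same holds for all $p<j\le n$ in place of $n$, and Theorem \ref{thm:general} covers $j\le6$. So suppose that $u$ is a link with $6\le m<n$ and $\Lambda<m$. Then $p>(\sqrt6-1)^2>2.1$.

We use an endomorphism which, for the equator map, is a multiple of the normal projection:
\[
R=fI-\sqrt m\,M,\qquad M=(\nabla u\nabla u^T)^{1/2}.
\]
The Araki--Yamagami inequality \cite{AY} states that $X\mapsto(XX^T)^{1/2}$ is $\sqrt2$-Lipschitz for the Hilbert--Schmidt norm. Thus $|\nabla M|^2\le2|\nabla^2u|^2$. Also $|\nabla\tr M|\le\sqrt m|\nabla^2u|$, since $\tr M$ is the trace norm of $\nabla u$. Hence
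\[
|\nabla R|^2\le(d-m)|\nabla f|^2+5m|\nabla^2u|^2,\qquad f^{-2}\Big|\sum_i(\nabla_iR)\partial_iu\Big|^2\le4m|\nabla^2u|^2 .
\]
Let $f\alpha_1,\dots,f\alpha_m$ be the singular values of $\nabla u$, and $Z=\sum_i(1-\sqrt m\,\alpha_i)^2$. Then $Z\le2m$ and $f^4Z\le m^2|\mathring g|^2$. Further,
\begin{gather*}
|R|^2=f^2(d-m+Z),\qquad|R\nabla u|^2\le f^4Z,\\
f^{-2}\langle\nabla u,R\nabla u\rangle^2\le Z|g|^2=Z\big(f^4/m+|\mathring g|^2\big)\le3m|\mathring g|^2 .
\end{gather*}
Distinguishing $f^2\ge m/4$ from $f^2<m/4$, we also find
\[
mf^2Z\le4m^2|\mathring g|^2+8m\,f(f-\sqrt m)(f^2-m).
\]
By \eqref{eq:J}, the $w$-integral of the last term is at most $8mJ$.

Apply Lemma \ref{lem:stab}(a),(b) to $\chi_\eps R$. We may let $\eps\to0$, because $|R||\nabla\chi_\eps|\le C|\nabla f|\mathbf 1_{\{\eps<f<2\eps\}}$ and $w|\nabla^2u|^2\in L^1(\Omega)$. The bounds above yield
\begin{multline*}
(m-\Lambda)\int w|R|^2\le(d-m)\Big(\int_\Omega w|\nabla f|^2-J\Big)+8mJ\\
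+\int_\Omega w\big((5+4\nu)m|\nabla^2u|^2+(5m^2+3\nu m)|\mathring g|^2\big).
\end{multline*}
By \eqref{eq:J} we have $(p-1)\int_\Omega w|\nabla f|^2\le J$. Since $0.1<\nu<m-1$, the right-hand side is at most $(9m^2-\frac{d-m}{11})J\le0$. The left-hand side is positive, a contradiction.
\end{proof}

\section{Regularity for minimizing $p$-harmonic maps $u\colon B^6\to\Sp^d$}\label{s:six}

\begin{theorem}\label{thm:six}
If $p\ge2$ and $n\le\min\{d,6\}$, then every minimizing $p$-harmonic map $B^n\to\Sp^d$ is regular.
\end{theorem}

For $n\le6$ and $p\ge2$ the inequality $n-p<2\sqrt{n-1}$ always holds, so this is \eqref{eq:star}. Combining it with Remark \ref{rem:diag}, the equator map, and the minimality of $x/|x|\colon B^{d+1}\to\Sp^d$ for $p<d+1$ (see \cite[Section 3]{MM} for references), we obtain the following.

\begin{corollary}
Minimizers $B^n\to\Sp^n$ are regular for every $p\ge2$ if and only if $n\le6$. If $2\le p<d+1$, and either $d\le6$ or $p>(d-2)^2/d$, then minimizers $B^n\to\Sp^d$ are all regular if and only if $n\le d$.
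\end{corollary}

\begin{remark}
For $p=2$, Theorem \ref{thm:six} is Li's \cite{Li}. The fields $V_a$ below, their combination with derivatives of $u$, and the use of first spherical harmonics come from his paper. For $p>2$ stability is weighted by $w$, while spherical harmonics are not. The new part of the proof is the comparison of the two.
\end{remark}

In this section $\Sp^5$ carries its probability measure. We need Beckner's inequality \cite{Be},
\begin{equation}\label{eq:beck}
\|F\|_p^2\le\|F\|_2^2+\tfrac{p-2}5\|\nabla F\|_2^2\qquad\text{on }\Sp^5,\quad2\le p\le\tfrac{10}3,
\end{equation}
and a pointwise estimate.

\begin{lemma}\label{lem:point}
If $0\le\nu\le\frac23$ and $|\zeta|\le X$, then
$X^\nu\zeta\ge1-(1+\tfrac32\nu)(1-\zeta)-\tfrac\nu{2p}(X^p-1)$.
\end{lemma}

\begin{proof}
Both sides are affine in $\zeta$. For $\zeta=X$, bound $X^{p-1}$ and $X^p$ from below by their tangents at $1$. For $\zeta=-X\ne0$ it is enough to show $X^\nu\le1+\frac32\nu+\frac\nu{2p}X^{1+\nu}$. Since $1+\frac32\nu\ge(5/2)^\nu$, this follows from
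\[
1-(1+\tfrac32\nu)X^{-\nu}\le1-\Big(\frac5{2X}\Big)^\nu\le\nu\log\frac{2X}5\le\frac{2\nu X}{5e}\le\frac{\nu X}{2p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
By Remark \ref{rem:diag}, we only have to exclude a link $u\colon\Sp^5\to\Sp^d$ with $d\ge6$ and $0\le\nu\le\frac23$. Here $t=4-\nu$. Put
\[
E=\|f\|_p^2,\qquad B=E/5,\qquad s=f^2/E,\qquad b=\int u,\qquad\mu=|b|^2 .
\]
Multiplying $w$ by a constant, we take $w=s^{\nu/2}$. Then $\int s^{p/2}=1$, $\int wf^2=E$, and $\int w|V|^2\le\|V\|_p^2$ by H\"older's inequality. By Poincar\'e's inequality,
\[
\int|u-b|^2=1-\mu=(1-x)B\qquad\text{for some }x\in[0,1).
\]
For a unit vector $a$ let
\[
\tau(a)=\frac1E\int w|\nabla u_a|^2=\int s^{p/2}u_a^2,\qquad V_a=(1-b\cdot u)a-u_a(u-b).
\]
The two expressions for $\tau(a)$ agree by the equation, and $\sum_a\tau(a)=1$. Since $1-b\cdot u=u\cdot(u-b)$, one checks that
\begin{gather*}
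|V_a|\le|u-b|,\qquad|V_a|\le1-b\cdot u\ \text{ if }a\perp b,\\
\sum_a|V_a|^2=(d-1)(1-b\cdot u)^2+|u-b|^2 .
\end{gather*}
The field $V_a$ has the form required in Lemma \ref{lem:stab}(c). So $\mathcal I(V_a)\ge0$ gives
\begin{equation}\label{eq:dir}
(p+1)\tau(a)\ge1-\frac{t^2}{20B}\|V_a\|_p^2 .
\end{equation}

\textsc{Step 1:} \emph{$L^p$ bounds.} Write $b=\sqrt\mu\,a_0$ with $|a_0|=1$, and let $\theta=\|\nabla u_{a_0}\|_2^2/E$. Jensen's inequality gives $\theta\le\tau(a_0)^{2/p}$. From $|\nabla u_{a_0}|^2\le f^2(1-u_{a_0}^2)$ we get $\tau(a_0)\le\frac12$ and $|\nabla|u-b||^2\le\mu f^2$. By \eqref{eq:beck} and Poincar\'e's inequality,
\begin{equation}\label{eq:Lp}
\|1-b\cdot u\|_p^2\le(1-\mu)^2+(p-1)\theta\mu B,\qquad\|u-b\|_p^2\le(1-x+\nu\mu)B .
\end{equation}
Since $(p-1)\theta\le\frac53\,2^{-3/4}<1$, it follows that
\begin{equation}\label{eq:B}
\|1-b\cdot u\|_p^2\le B .
\end{equation}
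Now apply \eqref{eq:dir} to six orthonormal vectors $a\perp a_0$. We get $\tau(a_0)\le1-\frac{6(1-t^2/20)}{p+1}$, so that
\[
p\theta\le2\tau(a_0)+\nu\le\frac65+\frac{\nu(8\nu-5)}{5(3+\nu)}\le\frac65+\frac{3\nu^2}{10(1+\nu)}=\frac{3p^2}{10(p-1)} .
\]
That is, $5(p-1)\theta\le\frac32p$. Inserting this in \eqref{eq:Lp},
\begin{equation}\label{eq:N}
N:=\frac{5\|1-b\cdot u\|_p^2+\|u-b\|_p^2}B\le(6-5\mu)(1-x)+\mu\big(3+\tfrac52\nu\big).
\end{equation}

\textsc{Step 2:} \emph{the summed stability inequality.} By the singular value decomposition, we can choose coordinates $\omega_i$ and an orthonormal basis $a_1,\dots,a_{d+1}$ so that the first spherical harmonic component of $u$ is $\sum_{i\le6}h_i\omega_ia_i$, with $h_i\ge0$. Put
\[
\zeta=\frac1{\sqrt{5E}}\sum_{i\le6}\nabla u_{a_i}\cdot\nabla\omega_i,\qquad\Gamma=\big(1-\tfrac\nu2\big)\int w\zeta .
\]
Note that $|\zeta|\le\sqrt s$ and $\sum_i|\nabla u\nabla\omega_i|^2=f^2$. Sum Lemma \ref{lem:stab}(c) over the pairs $(a_i,\omega_i)$, $i\le6$, add $\mathcal I(V_{a_i})\ge0$ for $i>6$, and optimize in $c$. This gives
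\[
5\Gamma^2\le\sum_a\mathcal I(V_a)\le(p-d)E+\Lambda\big((d-1)\|1-b\cdot u\|_p^2+\|u-b\|_p^2\big).
\]
By \eqref{eq:B} and $\Lambda\le4$, we may replace $d$ by $6$ on the right. Dividing by $E$ and using $1/B\ge1-x$, we obtain
\begin{equation}\label{eq:sum}
\frac{t^2}{20}N-t\ge(1-x)\Gamma^2 .
\end{equation}
In particular $N\ge20/t\ge5+\frac54\nu$. Compared with \eqref{eq:N}, this gives $(1-\frac54\nu)(1-2\mu)\ge0$, so $\mu\le\frac12$.

The right-hand side of \eqref{eq:N} is a convex combination of $6(1-x)$ and $\frac{18}5+3\nu$, and the latter is less than $5+\frac54\nu$. Hence $N\le6(1-x)$, and \eqref{eq:sum} implies
\begin{equation}\label{eq:upper}
\Gamma^2\le\frac{3t^2}{10}-\frac t{1-x}\le0.8-1.4\nu+0.3\nu^2-tx .
\end{equation}

\textsc{Step 3:} \emph{a lower bound for $\Gamma$.} From \eqref{eq:dir}, \eqref{eq:Lp} and $\mu\le\frac12$ we get, for every unit vector $a$,
\[
(p+1)\tau(a)\ge1-\frac{(4-\nu)^2(2+\nu)}{40}\ge\frac15 .
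\]
Let $\tilde s=\frac2ps^{p/2}+\frac\nu p$. Then $\tilde s\ge s$ and $\int\tilde s=1$. Define
\[
r_i=\int\tilde s\,\frac{|\nabla u_{a_i}|^2}{f^2},\qquad z_i=\frac{5h_i^2}{6E},\qquad\varrho=\frac{\sqrt{2/5}}{1+5\nu/12},
\]
where the quotient is $\frac1{d+1}$ outside $\Omega$, and $z_i=0$ for $i>6$. Then $\sum r_i=1$, $r_i\ge z_i$, and
\[
r_i\ge\frac2p\tau(a_i)\ge\frac2{5p(p+1)}\ge\frac{\varrho^2}6 .
\]
The first two positive eigenvalues of $\Sp^5$ are $5$ and $12$. Therefore $1-x\le\sum z_i+\frac5{12}(1-\sum z_i)$, which means $\sum(r_i-z_i)\le\frac{12}7x$.

There are at least seven indices $i$. By subadditivity and concavity of the square root, $\sum\sqrt{r_i}\ge\sqrt6\,\varrho+\sqrt{1-\varrho^2}$. Also $\sqrt{z_i}\ge\sqrt{r_i}-(r_i-z_i)/\sqrt{r_i}$. Consequently
\[
\int\zeta=\frac1{\sqrt6}\sum\sqrt{z_i}\ge\varrho+\sqrt{\frac{1-\varrho^2}6}-\frac{12x}{7\varrho}\ge0.948-0.22\nu-2.72\big(1+\tfrac5{12}\nu\big)x .
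\]
For the last inequality, note that $\varrho+\sqrt{(1-\varrho^2)/6}$ equals $3/\sqrt{10}$ at $\nu=0$. Its derivative in $\varrho$ is at most $0.8$ in our range, and $\varrho\ge\sqrt{2/5}-0.27\nu$. Integrating Lemma \ref{lem:point} with $X=\sqrt s$, we conclude
\begin{align*}
\Gamma&\ge\big(1-\tfrac\nu2\big)\Big(1-\big(1+\tfrac32\nu\big)\Big(1-\int\zeta\Big)\Big)\\
&\ge0.948-0.772\nu-0.181\nu^2+0.165\nu^3-2.72\big(1+\tfrac32\nu\big)x\\
&\ge0.948-0.83\nu-2.72\big(1+\tfrac32\nu\big)x .
\end{align*}

\textsc{Step 4:} \emph{contradiction.} Let $c=0.7-0.9\nu>0$. Then
\[
5.44\,c\,(1+\tfrac32\nu)=3.808+0.816\nu-7.344\nu^2\le4-\nu=t,
\]
and so
\[
\Gamma^2\ge2c\Gamma-c^2\ge0.8372-1.6084\nu+0.684\nu^2-tx .
\]
Together with \eqref{eq:upper} this gives $0.0372-0.2084\nu+0.384\nu^2\le0$. That is impossible, as the discriminant is negative.
\end{proof}

\section{Singular minimizers beyond the equator threshold}\label{s:counter}

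\begin{theorem}\label{thm:counter}
There are $\eta>0$ and $n_*$ with the following property. If $n\ge n_*$ and
\[
(2-\eta)\sqrt{n-1}\le n-p\le2\sqrt{n-1},
\]
then there is a $0$-homogeneous minimizing $p$-harmonic map $B^n\to\Sp^n$ with an isolated singularity at the origin.
\end{theorem}

The equator map is unstable in a constant normal direction. We will find a map with almost the same energy density that has no such direction, and show that this suffices. As before, $m=n-1$ and $t=n-p$. We denote by $\E$ the average over $\Sp^m$ with respect to $w\,d\omega$.

\begin{lemma}[Minimality criterion]\label{lem:crit}
For each $A\ge1$ there is $\eta\in(0,\frac14]$ such that the following holds. Let $p\ge\max\{4,m/2\}$ and $t\ge(2-\eta)\sqrt m$. Let $u\colon\Sp^m\to\Sp^d$ be weakly $p$-harmonic and $A$-Lipschitz, and assume that
\begin{enumerate}
\item[(i)] $|f^2-m|\le\eta m$ a.e.;
\item[(ii)] $m\,\E(\phi-\E\phi)^2\le A\,\E|\nabla\phi|^2$ for all $\phi\in W^{1,2}(\Sp^m)$;
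\item[(iii)] $\sqrt m\,\E|u_a|\ge1/A$ for every unit vector $a\in\R^{d+1}$.
\end{enumerate}
Then $u(x/|x|)$ minimizes $E_p$ in $B^{m+1}$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $A$. Write a competitor as $u(\omega)+V(\tau,\omega)$, where $|x|=e^{-\tau}$, so that $V(0,\cdot)=0$ and $u\cdot V=-\frac12|V|^2$. Let $\E'$ be the average with respect to $f^p\,d\omega$. With a dot for $\partial_\tau$, put
\[
X=\frac p{2f^2}\big(2\langle\nabla u,\nabla V\rangle+|\nabla V|^2+|\dot V|^2\big),\qquad\mathcal L(\tau)=\E'\Big(1+\frac{2X}p\Big)^{p/2}.
\]
We must prove that $\int_0^\infty e^{-t\tau}\mathcal L\,d\tau\ge1/t$. Let $\lambda=p/\E f^2\in[\frac13,2]$ and
\[
D^2=\lambda\E|\nabla V|^2,\qquad q^2=\lambda\E|\dot V|^2,\qquad\varrho^2=\lambda(1+\eta)m\,\E|V|^2 .
\]
The equation gives $2\E\langle\nabla u,\nabla V\rangle=-\E f^2|V|^2$, whence $\E'X\ge\frac12(D^2+q^2-\varrho^2)$. Since $p\ge4$, Bernoulli's inequality gives
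\[
\Big(1+\frac{2X}p\Big)^{p/2}\ge\Big(1+\frac X2\Big)_+^2\ge1+X+\frac{X^2}{4(1+|X|)} .
\]
Therefore
\begin{equation}\label{eq:L}
\mathcal L\ge1-\tfrac12\varrho^2+\tfrac12q^2+G,\qquad G:=\tfrac12D^2+\E'\frac{X^2}{4(1+|X|)} .
\end{equation}
Let $y=(1-\varrho^2/2)_+$ and $\theta=1+2\eta$. We claim that for a.e.\ $\tau$
\begin{equation}\label{eq:claim}
\mathcal L\ge y^2+\theta y\varrho q .
\end{equation}
This suffices. Indeed, $|\partial_\tau y^2|\le2\sqrt{(1+\eta)m}\,y\varrho q\le t\theta y\varrho q$, so \eqref{eq:claim} gives $e^{-t\tau}\mathcal L\ge-\frac1t\partial_\tau(e^{-t\tau}y^2)$, and $y(0)=1$.

Suppose that \eqref{eq:claim} fails. Then $y>0$, and \eqref{eq:L} yields
\[
\tfrac12(q-\theta y\varrho)^2+G<\tfrac12y\varrho^2(\theta^2y-1).
\]
This forces $0<\varrho^2\le8\eta$, $q\le C\varrho$ and $G\le4\eta\varrho^2$. In particular $D\le C\sqrt\eta\,\varrho$. By Cauchy--Schwarz, $(\E'|X|)^2\le4G(1+\E'|X|)$, so $\E'|X|\le C\sqrt\eta\,\varrho$. From the definition of $X$ we deduce
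\begin{equation}\label{eq:small}
\E|\langle\nabla u,\nabla V\rangle|+\E f^2|V|^2\le C\sqrt\eta\,\varrho+C\varrho^2\le C\sqrt\eta\,\varrho .
\end{equation}
Moreover, (ii) gives
\begin{equation}\label{eq:var}
m\,\E|V-\E V|^2\le C\eta\varrho^2 .
\end{equation}
Write $\E V=|\E V|a$ with $|a|=1$, and let $\psi=\sqrt m\,u_a/(1+\sqrt m|u_a|)$. Then $|\psi|\le1$ and $|\nabla u\nabla\psi|\le A^2\sqrt m$. Testing the equation with $\psi V$ and using \eqref{eq:small}, we get $|\E(V\cdot\nabla u\nabla\psi)|\le C\sqrt\eta\,\varrho$. By \eqref{eq:var}, the same bound holds with $\E V$ in place of $V$. On the other hand, the equation, Jensen's inequality and (iii) give
\[
\E(a\cdot\nabla u\nabla\psi)=\E f^2u_a\psi\ge\frac{\sqrt m}2\,\E\frac{mu_a^2}{1+\sqrt m|u_a|}\ge\frac{\sqrt m}{2A(A+1)} .
\]
Thus $\sqrt m\,|\E V|\le C\sqrt\eta\,\varrho$. With \eqref{eq:var} this gives $\varrho\le C\sqrt\eta\,\varrho$, which is false for small $\eta$.
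\end{proof}

The map $u$ will be a join in the sense of Smith \cite{Sm}. Such $p$-harmonic joins were studied by Fardoun \cite{Fa}. We need bounds that are uniform in the dimension, so we construct ours directly. Let
\[
F\colon\Sp^3\to\Sp^4,\qquad F(y',y'')=\big(|y'|^2-|y''|^2,\ 2\,y'\otimes y''\big),\qquad y',y''\in\R^2 .
\]
Its five components are linearly independent harmonic quadratic polynomials. So $-\Delta F=8F$ and $|\nabla F|^2=8$. With $k=m-4$, $x\in\Sp^k$, $y\in\Sp^3$ and $\rho>0$, define
\begin{equation}\label{eq:join}
u(x\sech\rho,\ y\tanh\rho)=\big(x\sech h(\rho),\ F(y)\tanh h(\rho)\big)\in\Sp^{k+5}=\Sp^n .
\end{equation}
Abbreviate $z=h'$, $S=\tanh\rho$, $T=\tanh h$ and $\theta=\sinh h/\sinh\rho$. The round metric is $\sech^2\rho\,(d\rho^2+dx^2+\sinh^2\rho\,dy^2)$, so
\begin{equation}\label{eq:dens}
f^2=\frac{\cosh^2\rho}{\cosh^2h}\,(k+z^2+8\theta^2).
\end{equation}
Since $F$ is an eigenmap, $\dv(w\nabla u)$ lies in the span of $u$ and $\partial u/\partial h$. Hence $u$ is $p$-harmonic for $0<\rho<\infty$ if $h$ solves the Euler--Lagrange equation of $\int f^p\sech^m\rho\,\sinh^3\rho\,d\rho$. With $b=\nu/(k+z^2+8\theta^2)$, this equation is
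\begin{equation}\label{eq:ode}
\begin{gathered}
(1+bz^2)h''+\mathcal N=0,\\
\begin{aligned}
\mathcal N={}&\frac{3z}{\sinh\rho\cosh\rho}-\frac{8T}{\sinh^2\rho}+(p-1)(1-z^2)T\\
&+(t-4)(T-zS)+8b\theta^2z\Big(\frac zT-\frac1S\Big).
\end{aligned}
\end{gathered}
\end{equation}

\begin{lemma}[The profile]\label{lem:ode}
There are absolute constants $R$ and $C$ with the following property. If $m$ is large, $4\le t\le2\sqrt m$ and $\delta=R/\sqrt m$, then \eqref{eq:ode} has a smooth solution on $(0,\infty)$ with
\[
\rho-2\delta\le\frac{\rho^3}{(\rho+\delta)^2}\le h\le\rho,\qquad|h'|\le C .
\]
\end{lemma}

The proof is in Appendix \ref{a:ode}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $h$ from Lemma \ref{lem:ode}. All constants below are independent of $m$ and $p$. We have $\theta\le1$ and $1\le\cosh\rho/\cosh h\le e^{2\delta S}$. So $u$ is $C$-Lipschitz, and \eqref{eq:dens} gives
\begin{equation}\label{eq:f}
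k\le f^2\le e^{4\delta S}(k+C).
\end{equation}
The spheres $\{\rho=0\}$ and $\{\rho=\infty\}$ have codimension at least $4$, so $u$ is weakly $p$-harmonic on all of $\Sp^m$. For any fixed $\eta$, condition (i) of Lemma \ref{lem:crit} holds once $m$ is large. It remains to verify (ii) and (iii) with an absolute constant $A$.

Let $s\in(0,\frac\pi2)$ be given by $\sin s=S$, so that the metric is $ds^2+\cos^2s\,dx^2+\sin^2s\,dy^2$. The last five components of the equation say that $\dv(w\nabla T)=w(8S^{-2}-f^2)T$. Test this with $\phi^2/T$, first for $\phi$ vanishing near the two spheres. By approximation and \eqref{eq:f}, we get
\begin{equation}\label{eq:hardy}
k\,\E\phi^2\le\E\big(\phi_s^2+8S^{-2}\phi^2\big)\qquad\text{for all Lipschitz }\phi .
\end{equation}
Let $\sin s_0=4/\sqrt k$. Then $8S^{-2}\le k/2$ for $s\ge s_0$, and so
\begin{equation}\label{eq:hardy2}
\tfrac k2\,\E\phi^2\le\E\phi_s^2+8\,\E\big(S^{-2}\phi^2\mathbf 1_{\{s\le s_0\}}\big).
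\end{equation}
For $s\le s_0$, \eqref{eq:f} gives $k\le f^2\le k+C$. Hence $w$ varies there only by a bounded factor, and so does $\cos^ks$. The distribution of $s$ under $\E$ is therefore comparable on $(0,s_0)$ to a multiple of $s^3\,ds$.

To prove (ii), let $\phi_1$ be the average of $\phi$ over $y$, and $\phi_2=\phi_2(s)$ the average over both $x$ and $y$. By \eqref{eq:hardy} and the spectral gap $3$ of $\Sp^3$, we have $k\E(\phi-\phi_1)^2\le\frac83\E|\nabla\phi|^2$. The spectral gap of $\Sp^k$ gives $k\E(\phi_1-\phi_2)^2\le\E|\nabla\phi|^2$. Finally, $\psi=\phi_2-\phi_2(s_0)$ satisfies Hardy's inequality
\[
\int_0^{s_0}\psi^2s\,ds\le\int_0^{s_0}\psi_s^2s^3\,ds .
\]
So \eqref{eq:hardy2} gives $k\E\psi^2\le C\E|\nabla\phi|^2$. These three estimates imply (ii).

To prove (iii), take $\phi=1$ in \eqref{eq:hardy2}. Together with the comparison with $s^3ds$, this shows that the shell $\{s_0/2\le s\le s_0\}$ has probability at least $1/C$. On the shell, $\sech h\ge\frac12$, and $T\ge1/(C\sqrt m)$ by the lower bound on $h$. Let $a=(a',a'')$ be a unit vector. By the symmetry $x\mapsto-x$, the average of $|u_a|$ over $x$ and $y$ equals that of
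\[
\max\{|a'\cdot x|\sech h,\ |a''\cdot F(y)|\,T\}.
\]
The mean of $|a'\cdot x|$ is at least $|a'|/(C\sqrt m)$. The mean of $|a''\cdot F|$ is at least $|a''|/C$, by linear independence. This proves (iii).

Lemma \ref{lem:crit} now shows that $u(x/|x|)$ is minimizing. As $u$ is continuous and nonconstant, the origin is the only discontinuity, and hence the only singular point \cite{HL}.
\end{proof}

\appendix

\section{Stability inequalities}\label{a:stab}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
(a) This is the argument of \cite{SU}. Up to the factor $p$, the second variation of the cone in the direction $\xi(r)V(\omega)$ equals
\begin{equation}\label{eq:cone}
\int_0^\infty\xi'^2r^{t+1}dr\int w|V|^2+\int_0^\infty\xi^2r^{t-1}dr\;Q(V).
\end{equation}
The infimum of the ratio of the two radial integrals over $\xi\in C_c^\infty(0,1)$ is $t^2/4$.

(b) The covariant derivative of $R\hat a$ is $(\nabla_iR)\hat a-u_aR\partial_iu$. The ambient derivative has the additional component $-(R\hat a\cdot\partial_iu)u$. At each point, sum over a basis containing $u$.

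(c) Testing the equation with $LW$ shows that $Q(Lu,W)=0$. Testing it with $u_aW$ shows that
\begin{equation}\label{eq:Qa}
Q(\hat a,W)=\int w\,(p\,\nabla u\nabla u_a-f^2a)\cdot W .
\end{equation}
Since $\int wf^2u_a^2=\int w|\nabla u_a|^2$, the formula for $Q(V)$ follows. Testing the equation with $\omega_iLu$ and with $\omega_ia$ gives
\begin{equation}\label{eq:orth}
\int w\,Lu\cdot Y=0,\qquad\int wf^2u_a\omega_i=\int w\,a\cdot Y .
\end{equation}

Next we use that $Y$ is an eigenfield, as observed for $p=2$ in \cite{Xin,ES}. Over $\Omega$, the field $r^{-1}Y$ is a partial derivative of the cone, hence a Jacobi field. Separating variables in \eqref{eq:cone}, we get $Q(Y,W)=(p-m)\int wY\cdot W$ for $W$ compactly supported in $\Omega$. Take $W=\chi_\eps^2Y$. As $|Y|\le f$, we have
\[
|Q(\chi_\eps Y)-Q(Y,\chi_\eps^2Y)|\le C\int_{\{\eps<f<2\eps\}}w|\nabla f|^2\longrightarrow0
\]
by \eqref{eq:J}. Thus $Q(\chi_\eps Y)\to(p-m)\int w|Y|^2$.

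In $\Omega$ the equation implies $\dv\big(w(pg-f^2I)\big)=0$. Test this with $\chi_\eps u_a\nabla\omega_i$. The term containing $\nabla\chi_\eps$ tends to zero by \eqref{eq:J}. Since $\nabla^2\omega_i=-\omega_iI$, we obtain
\[
\int w\,(pg-f^2I)(\nabla u_a,\nabla\omega_i)=(p-m)\int wf^2u_a\omega_i .
\]
By \eqref{eq:Qa} and \eqref{eq:orth}, this means that $Q(V,\chi_\eps Y)\to(p-m)\int w\,a\cdot Y$. Finally, let $\eps\to0$ in $\mathcal I(V-c\chi_\eps Y)\ge0$ and use $\Lambda+p-m=(t-2)^2/4$.
\end{proof}

\section{Construction of the profile}\label{a:ode}

We use Nagumo's theorem \cite[Chapter II]{DH} in the following form. Let $\underline h\le\overline h$ be $C^2$ functions on a compact interval. Let $\mathcal F(\rho,h,z)$ be continuous, with $|\mathcal F|\le C(1+z^2)$ for $\underline h\le h\le\overline h$. Assume that $\underline h''\ge\mathcal F(\rho,\underline h,\underline h')$ and $\overline h''\le\mathcal F(\rho,\overline h,\overline h')$. Then $h''=\mathcal F(\rho,h,h')$ has a solution between $\underline h$ and $\overline h$, and all such solutions obey a common $C^1$ bound.

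\begin{proof}[Proof of Lemma \ref{lem:ode}]
We first fix a large $R$ and then take $m$ large. Then $0\le b\le1$ and $m/2\le p-1\le m$. For $0<h\le\rho$ we have $T\le S$ and $\theta^2/T\le1/S$.

\textsc{Step 1:} \emph{barriers.} The function $\overline h=\rho$ gives $\mathcal N=-5/(\sinh\rho\cosh\rho)<0$, so it is an upper solution. Let $\sigma=\rho/(\rho+\delta)$ and $h=\underline h=\rho\sigma^2$. Then
\begin{gather*}
z=3\sigma^2-2\sigma^3,\qquad1-z\ge(1-\sigma)^2,\qquad\rho h''=6\sigma^2(1-\sigma)^2,\\
\rho(1-\sigma)=\delta\sigma,\qquad\rho-h\le2\delta,\qquad\theta\le\sigma^2 .
\end{gather*}
Using $S-T\le2\delta\sech^2h$, we bound the left-hand side of \eqref{eq:ode} from below by
\[
P:=h''+\frac{3z}{\sinh\rho\cosh\rho}-\frac{8T}{\sinh^2\rho}+\frac m2(1-z)T-4Rz\sech^2h-\frac{8\sigma^4z(1-z)}S .
\]
For $\rho\le1$ we have $\sinh\rho\cosh\rho\le2\rho$, $\frac34h\le T\le h$, $S\ge\frac34\rho$ and $\rho\le\delta+4\sigma^2$. Hence
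\[
\rho P\ge\sigma^2\Big(\frac52-12R\delta-15\sigma+\Big(\frac38R^2-48R-3\Big)\sigma^2\Big).
\]
This is positive if $R$ is large and $12R\delta\le\frac12$. For $\rho\ge1$ and $\delta\le\frac14$ we have $h\ge\rho-\frac12$, and so
\[
P\ge(1-z)\Big(\frac m2\tanh\frac12-11\Big)-CRe^{-2\rho}\ge\frac{R^2}{5(\rho+\delta)^2}-CRe^{-2\rho},
\]
with an absolute constant $C$. This is also positive for large $R$. Thus $\underline h$ is a lower solution. Nagumo's theorem on the intervals $[1/j,j]$ and a diagonal argument give a solution $h$ on $(0,\infty)$ with $\underline h\le h\le\rho$.

\textsc{Step 2:} \emph{the bound on $z=h'$.} For $\rho\le8\delta$ we have $m\rho\le64R^2/\rho$, so $|z'|\le C(1+z^2)/\rho$. Let $\rho_*\le4\delta$ with $|z(\rho_*)|>2$. The oscillation of $h$ on $[\rho_*,2\rho_*]$ is at most $2\rho_*$, so this interval contains a first point where $|z|=2$. Up to that point $h$ is monotone, and $|(\log(1+z^2))'|\le C|z|/\rho_*$. Integrating, we get $|z(\rho_*)|\le C$.

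For $\rho\ge4\delta$ we have $h\ge\rho/2$, hence $T\ge S/2$, and also $S\ge3\delta$. Wherever $|z|\ge2$ in this range,
\[
\mathcal N\le z^2S\Big(-\frac{3m}{16}+2\sqrt m+\frac{14}{S^2}\Big)<0,
\]
and so $z'>0$. If $z\ge2$ at some point of this range, then $z\ge2$ from there on, contradicting $h\le\rho$. Therefore $\min\{-2,z(4\delta)\}\le z<2$ on $[4\delta,\infty)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AY} H. Araki and S. Yamagami, An inequality for Hilbert--Schmidt norm, \emph{Comm. Math. Phys.} 81 (1981), 89--96.
\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993), 213--242.
\bibitem{DH} C. De Coster and P. Habets, \emph{Two-point boundary value problems: lower and upper solutions}, Elsevier, 2006.
\bibitem{ES} A. El Soufi, Indice de Morse des applications harmoniques de la sph\`ere, \emph{Compositio Math.} 95 (1995), 343--362.
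\bibitem{Fa} A. Fardoun, On equivariant $p$-harmonic maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 15 (1998), 25--72.
\bibitem{Ga} A. Gastel, Regularity issues for Cosserat continua and $p$-harmonic maps, \emph{SIAM J. Math. Anal.} 51 (2019), 4287--4310.
\bibitem{GMM} A. Gastel, K. Mazowiecka and M. Mi\'skiewicz, Vectorial Kato inequality for $p$-harmonic maps with optimal constant, arXiv:2503.05038.
\bibitem{HL} R. Hardt and F.-H. Lin, Mappings minimizing the $L^p$ norm of the gradient, \emph{Comm. Pure Appl. Math.} 40 (1987), 555--588.
\bibitem{Ho} M.-C. Hong, On the J\"ager--Kaul theorem concerning harmonic maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 17 (2000), 35--46.
\bibitem{JK} W. J\"ager and H. Kaul, Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems, \emph{J. Reine Angew. Math.} 343 (1983), 146--161.
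\bibitem{Li} X. Li, Optimal regularity of stable harmonic maps to spheres, arXiv:2608.20272.
\bibitem{MM} K. Mazowiecka and M. Mi\'skiewicz, Regularity of minimizing $p$-harmonic maps into spheres and sharp Kato inequality, arXiv:2302.06738.
\bibitem{MMT} K. Mazowiecka, M. Mi\'skiewicz and P. Tokarczuk, Regularity of minimizing $p$-harmonic maps from $B^3$ to $\Sp^3$, arXiv:2609.27516.
\bibitem{Na} N. Nakauchi, Regularity of minimizing $p$-harmonic maps into the sphere, \emph{Nonlinear Anal.} 47 (2001), 1051--1057.
\bibitem{Ok} T. Okayasu, Regularity of minimizing harmonic maps into $S^4$, $S^5$ and symmetric spaces, \emph{Math. Ann.} 298 (1994), 193--205.
\bibitem{SU} R. Schoen and K. Uhlenbeck, Regularity of minimizing harmonic maps into the sphere, \emph{Invent. Math.} 78 (1984), 89--100.
\bibitem{Sm} R. T. Smith, Harmonic mappings of spheres, \emph{Amer. J. Math.} 97 (1975), 364--385.
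\bibitem{Xin} Y. L. Xin, Some results on stable harmonic maps, \emph{Duke Math. J.} 47 (1980), 609--613.
\bibitem{XY} Y. L. Xin and Y. H. Yang, Regularity of $p$-harmonic maps into certain manifolds with positive sectional curvature, \emph{J. Reine Angew. Math.} 466 (1995), 1--17.
\end{thebibliography}

\end{document}
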